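\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\wtE}{\widetilde{\mathbb E}}
\newcommand{\whE}{\widehat{\mathbb E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\hsep}{h_{\mathsf{sep}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\F}{\mathrm F}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Dehomogenizing Sum-of-Squares Relaxations on the Sphere:\\
A Short Proof for Best Separable State}
\author{Claude}
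\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jeronimo, Wu and Xu, and independently Anderson, Hopkins and Rajaraman, showed that sum-of-squares (SoS) of degree $O(\sqrt{n/\epsilon})$ decides Best Separable State with perfect completeness and gap $\epsilon$. We give a simpler proof. The substitution $x\mapsto x/\ip ux$ moves a pseudo-expectation from the sphere to a tangent hyperplane. There its mean is automatically long, and the binomial theorem shows that any direction of large variance leads to a better hyperplane.
\begin{itemize}
\item For Best Separable State, a single lemma gives both the convergence theorem and a deterministic rounding algorithm, with slightly better bounds than those of Jeronimo, Wu and Xu.
\item For matrix $2\to4$ and $p\to q$ norms, the same substitution gives their approximation guarantees, again with efficient rounding.
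\end{itemize}
We also derive the remaining result of their paper, on degree-$d$ polynomials, from a short explicit certificate.
\end{abstract}

\section{Introduction}

Searching a linear space of matrices for an element of rank one is a polynomial optimization problem over two unit spheres. The sum-of-squares (SoS) hierarchy replaces the unknown unit vectors by a pseudo-distribution, and an analysis of the hierarchy has to turn this back into vectors. One way is to reach a pseudo-distribution with a long mean and a small covariance, since its second moment is then nearly of rank one.

This paper starts from the observation that a long mean costs nothing. Membership in a subspace is invariant under scaling, so we may move each point of the sphere along its line through the origin until it meets a fixed tangent hyperplane. On that hyperplane every mean has length at least one. It remains only to make the covariance small, and this takes one binomial expansion.

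\paragraph{Background.}
Best Separable State (BSS) asks for
\[
 \hsep(Q)=\max_{\norm x_2=\norm y_2=1}\ip{x\otimes y}{Q(x\otimes y)},
 \qquad 0\preceq Q\preceq I,
\]
which is the optimal acceptance probability of a $\mathsf{QMA}(2)$ verifier~\cite{HM13}. Barak, Kothari and Steurer~\cite{BKS17} showed that in local dimension $n$, SoS of degree $\widetilde O(\sqrt n/\epsilon^2)$ separates $\hsep=1$ from $\hsep\le1-\epsilon$. We know of two proofs that degree $O(\sqrt{n/\epsilon})$ suffices.

Jeronimo, Wu and Xu~\cite{JWX26a} maximize a polynomial built from high pseudo-moments and reweigh around the maximizer. They split a cross-moment matrix into four blocks. First derivatives cancel two of the blocks. Second derivatives, together with a Frobenius-norm inequality for positive semidefinite block matrices, bound a third. Because the cancellation needs a nearly stationary point, efficient rounding takes a separate argument, which relies on the convergence theory of Riemannian trust-region methods~\cite{BAC19}.

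Anderson, Hopkins and Rajaraman~\cite{AHR26} discretize the variables and condition on coordinates. A first phase lengthens the means, and a second makes the covariance small relative to them. The short form of their argument loses a factor $\sqrt{\log n}$, which a finer potential function removes. With further rounding rules they also separate $1$ from $\kappa/n$ in degree $O(\sqrt\kappa)$.

The related de Finetti theorem of~\cite{JWX26b} does not need perfect completeness, but it gives level $O(\sqrt n/\epsilon)$.

\subsection{Our results and techniques}

\paragraph{Best Separable State.}
Our main result is a short proof of~\cite[Theorem~1.1]{JWX26a}, in the following form. Here $\sigma_1\ge\sigma_2\ge\cdots$ denote singular values.

\begin{theorem}[BSS convergence]\label{thm:intro-bss}
If the degree-$4k$ SoS relaxation of ``$W$ contains a rank-one matrix'' is feasible, then the subspace $W$ contains a matrix $M\ne0$ with
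\[
 \sigma_2(M)\le\frac{\sigma_1(M)}{2k-1}.
\]
Consequently, SoS of degree $O(\sqrt{n/\epsilon})$ decides $(1,1-\epsilon)$-BSS.
\end{theorem}

Section~\ref{sec:bss} also recovers the precise statements behind that theorem, namely Theorem~3.6, Corollary~3.7 and Theorem~3.8 of~\cite{JWX26a}, with no loss in the constants. The $1$ versus $\kappa/n$ result of~\cite{AHR26} follows from the same bound.

To see the idea, take $y=x$. Let $\Phi(u)=\wtE\ip ux^{2k}$, and for a unit vector $u$ with $\Phi(u)>0$ define
\[
 \whE g=\frac1{\Phi(u)}\,\wtE\Bigl[\ip ux^{2k}\,g\Bigl(\frac{x}{\ip ux}\Bigr)\Bigr].
\]
The weight clears the denominators, so $\whE$ is a pseudo-expectation, and it satisfies $\ip ux=1$ exactly. Hence $M=\whE xx^\top\in W$ has $\sigma_1(M)\ge1$, while $\sigma_2(M)$ is at most the largest variance of a unit linear form. That variance is controlled by
\[
 \frac{\Phi(u+h)+\Phi(u-h)}{2\Phi(u)}\ \ge\ 1+\binom{2k}2\,\whE\ip hx^2 .
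\]
For $h\perp u$, normalizing $u\pm h$ costs a factor $(1+\norm h_2^2)^k\approx1+k\norm h_2^2$. So a variance above $1/(2k-1)$ gives an explicit step that increases $\Phi$ on the sphere.

\medskip
\emph{What is simpler.} These estimates hold at every $u$ with $\Phi(u)>0$, stationary or not. The derivative identities, the block decomposition with its cancellations, and the block matrix inequality of~\cite{JWX26a} are therefore not needed. Repeating the step is already an efficient algorithm, so the trust-region analysis and the perturbed rounding lemma of~\cite[Appendix~A]{JWX26a} are not needed either. Compared with~\cite{AHR26}, there is no discretization, no conditioning, and no growth of the means to track.

\medskip
\emph{What is borrowed.} The polynomial $\Phi$ and the idea of making it large are due to Jeronimo, Wu and Xu. At an exact maximizer, our $M$ is a multiple of their cross-moment matrix. For the $2\to4$ norm they also use the symmetrized binomial expansion and a multiplicative local search~\cite[Lemma~4.4 and Section~4.6]{JWX26a}. Comparing covariance with mean goes back to~\cite{BKS17}, and rounding to a top singular pair appears in~\cite{AHR26}. Dehomogenization itself is classical; see~\cite{FN12} for its use in moment problems. Our contribution is to use it for rounding, where it removes the need for stationarity.

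\paragraph{Approximating $2\to4$ and $p\to q$ norms.}
Rounding to the mean of $\whE$ gives Theorems~1.2 and~1.3 of~\cite{JWX26a}. The linear error term vanishes because we expand around a mean, so it suffices to optimize $\Phi$ to within a factor of two over a short list of candidates.

\begin{theorem}[Approximating $p\to q$ norms]\label{thm:intro-norm}
Fix $1<p<q$ with $p$ rational and $q$ even, and let $\lambda=\max\{p,2\}$. For a matrix $A$ with $N$ rows and $2k\ge q$, SoS of degree $2k+O_p(1)$ approximates $\norm A_{p\to q}$ within a factor
\[
 1+O_{p,q}\bigl(N^{2/q}/k^{2/\lambda}+N/k^{q/\lambda}\bigr).
\]
For the $2\to4$ norm, degree $2k$ gives the factor $1+O(\sqrt N/k+N/k^2)$.
\end{theorem}

\paragraph{General polynomial optimization.}
The last result of~\cite{JWX26a} is a proof of the following bound of Bhattiprolu et al.~\cite{BGGLT17}. We obtain it by one averaging step, without a maximizer or a pseudo-H\"older inequality.

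\begin{theorem}[Degree-$d$ polynomials]\label{thm:intro-poly}
For $d\ge3$ and $2\le k\le n$, SoS of degree $O_d(k)$ approximates the maximum of $|f|$ on $\Sph^{n-1}$ within a factor $O_d((n/k)^{d/2-1})$, for every polynomial $f$ of degree $d$.
\end{theorem}

\subsection{Summary and future directions}

On a tangent hyperplane, the convergence proof and the rounding algorithm come from the same inequality. The singular value gap in Theorem~\ref{thm:intro-bss} is independent of the dimension, and $\sqrt n$ enters only on passing to the Frobenius norm. One route to a lower degree at constant gap would be to control how many singular values of $M$ can have order $\sigma_1/k$. We do not know how to do this.

\subsection{Organization}

Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:bss} proves Theorem~\ref{thm:intro-bss}; the whole soundness argument is in Section~\ref{sec:core}. Sections~\ref{sec:norm} and~\ref{sec:poly} prove the other two theorems and play no part in the main one.

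\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and basic linear algebra}

As in~\cite{JWX26a}, we work over $\R$ and identify $x\otimes y$ with $xy^\top$. Matrices carry the Frobenius inner product, and $\Pi_W$ is the orthogonal projector onto a subspace $W$. Recall that $\sigma_2(M)\le\norm{M-L}_\op$ for every rank-one matrix $L$. Running times count real arithmetic operations, with roots, singular vectors and semidefinite programs treated as polynomial-time primitives.

\subsection{Sum-of-squares and pseudo-expectations}

A \emph{pseudo-expectation of degree $D$} is a linear functional $\wtE$ on polynomials of degree at most $D$ that is nonnegative on squares and has $\wtE1=1$. It \emph{satisfies} $g=0$ if $\wtE[gh]=0$, and it satisfies $g\ge0$ if $\wtE[gh^2]\ge0$, for all $h$ such that the product has degree at most $D$. In $n$ variables, finding one that satisfies given constraints is a semidefinite program of size $n^{O(D)}$.

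The next fact is used only for running times and in Section~\ref{sec:norm}.

\begin{fact}\label{fact:moments}
If $\ell$ is even, $1\le j\le\ell$ and $\ell\deg g\le D$, then $|\wtE g^j|\le(\wtE g^\ell)^{j/\ell}$.
\end{fact}

\begin{proof}
The univariate polynomials $\frac j\ell z^\ell+1-\frac j\ell\pm z^j$ are nonnegative by AM--GM, so they are sums of squares. Substituting $z=g/c$ gives $|\wtE g^j|\le c^j$ for every $c>(\wtE g^\ell)^{1/\ell}$.
\end{proof}

\section{Best Separable State with perfect completeness}\label{sec:bss}

\subsection{Gap formulation and subspace reduction}

Let $0\preceq Q\preceq I$ act on $\R^m\otimes\R^n$, where $m,n\ge2$, and put
\[
 W=\ker(I-Q)\subseteq\R^{m\times n},\qquad r=\min\{m,n\}-1.
\]
For $0<\epsilon<1$, the $(1,1-\epsilon)$-BSS problem is to distinguish $\hsep(Q)=1$ from $\hsep(Q)\le1-\epsilon$. If $\hsep(Q)=1$, then $W$ contains $xy^\top$ for some unit vectors $x,y$. In every case $\Pi_W\preceq Q$, so
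\begin{equation}\label{eq:reduction}
 \norm{\Pi_W(ab^\top)}_\F^2\le\ip{a\otimes b}{Q(a\otimes b)}\le\hsep(Q)
 \qquad\text{for all unit }a,b.
\end{equation}

\subsection{Decision algorithm}

We use the relaxation of~\cite{BKS17,JWX26a}. For an integer $k\ge1$, it accepts if and only if some pseudo-expectation $\wtE$ of degree $4k$ satisfies
\begin{equation}\label{eq:sdp}
 \norm x_2^2=1,\qquad\norm y_2^2=1,\qquad x^\top By=0\quad\text{for all }B\in W^\perp .
\end{equation}
This takes time $(m+n)^{O(k)}$. If $\hsep(Q)=1$, evaluation at a solution is feasible and the algorithm accepts.

\subsection{Dehomogenization and the singular value gap}\label{sec:core}

Let $W\subseteq\R^{m\times n}$ be any subspace, let $\wtE$ have degree $4k$ and satisfy~\eqref{eq:sdp}, and set
\[
 \Phi(u,v)=\wtE\,\ip ux^{2k}\ip vy^{2k}\ \ge0 .
\]
Given unit vectors $u,v$ with $\Phi(u,v)>0$, write $s=\ip ux$ and $t=\ip vy$, and define
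\begin{equation}\label{eq:dehom}
 \whE g=\frac{\wtE\bigl[(st)^{2k}\,g(x/s,\,y/t)\bigr]}{\Phi(u,v)}
 \qquad(\deg g\le2k).
\end{equation}
The expression in brackets is a polynomial of degree at most $4k$. If $g=f^2$, it is the square of the polynomial $(st)^kf(x/s,y/t)$. If $g$ is a multiple of $\ip ux-1$ or of $\ip vy-1$, it is zero. So $\whE$ is a pseudo-expectation of degree $2k$ that satisfies $\ip ux=\ip vy=1$. Directly from the definition,
\begin{equation}\label{eq:shift}
 \Phi(u+h,v)=\Phi(u,v)\cdot\whE\,(1+\ip hx)^{2k}\qquad\text{for all }h\in\R^m .
\end{equation}

\begin{lemma}[Round or improve]\label{lem:key}
Let $M=\whE xy^\top$, $C=M-(\whE x)(\whE y)^\top$ and $\delta=\norm C_\op$.
\begin{enumerate}
\item[(i)] We have $M\in W$, $\sigma_1(M)\ge1$ and $\sigma_2(M)\le\delta$. Every top singular pair $(a,b)$ of $M$ satisfies
\[
 \norm{\Pi_W(ab^\top)}_\F^2\ge\frac1{1+r\delta^2}.
\]
\item[(ii)] For every $\theta>0$ there are unit vectors $u',v'$ with
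\[
 \Phi(u',v')\ge e^{-\theta}\bigl(1+(2k-1)\delta\theta\bigr)\,\Phi(u,v).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $B\in W^\perp$ we have $\ip BM=\wtE[(st)^{2k-1}x^\top By]/\Phi(u,v)=0$, so $M\in W$. Next, $\sigma_1\ge u^\top Mv=1$, and $\sigma_2\le\delta$ because $M-C$ has rank one. Since $M\in W$,
\[
 \norm{\Pi_W(ab^\top)}_\F^2\ge\frac{\ip{ab^\top}M^2}{\norm M_\F^2}
 \ge\frac{\sigma_1^2}{\sigma_1^2+r\sigma_2^2}\ge\frac1{1+r\delta^2}.
\]

(ii) We may assume $\delta>0$. Let $(h,\ell)$ be a top singular pair of $C$. Since $u^\top C=0$ and $Cv=0$, we have $h\perp u$ and $\ell\perp v$. Under $\whE$, the forms $\ip hx$ and $\ip\ell y$ have covariance $\delta$. Their difference has nonnegative variance, so one of them has variance at least $\delta$. By symmetry, assume $\whE\ip hx^2\ge\delta$.

Let $u_\pm$ be the normalizations of $u\pm\sqrt{\theta/k}\,h$. By~\eqref{eq:shift} and the binomial theorem,
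\begin{equation}\label{eq:binomial}
\begin{aligned}
 \frac{\Phi(u_+,v)+\Phi(u_-,v)}{2\Phi(u,v)}
 &=\Bigl(1+\frac\theta k\Bigr)^{-k}\sum_{j=0}^k\binom{2k}{2j}\Bigl(\frac\theta k\Bigr)^{j}\,\whE\ip hx^{2j}\\
 &\ge e^{-\theta}\bigl(1+(2k-1)\delta\theta\bigr).
\end{aligned}
\end{equation}
Here every term is nonnegative, and we kept those with $j=0,1$. Take the better of $(u_\pm,v)$.
\end{proof}

\begin{theorem}[Soundness]\label{thm:main}
If a pseudo-expectation of degree $4k$ satisfies~\eqref{eq:sdp}, then $W$ contains a matrix $M$ with $\sigma_1(M)\ge1$ and $\sigma_2(M)\le1/(2k-1)$. Every top singular pair $(a,b)$ of $M$ satisfies
\begin{equation}\label{eq:value}
 \norm{\Pi_W(ab^\top)}_\F^2\ \ge\ \Bigl(1+\frac r{(2k-1)^2}\Bigr)^{-1}>\ 1-\frac r{(2k-1)^2}.
\end{equation}
\end{theorem}

\begin{proof}
Up to positive factors, the coefficients of $\Phi$ are the pseudo-moments of bidegree $(2k,2k)$. They do not all vanish, because $\wtE\norm x_2^{2k}\norm y_2^{2k}=1$. So $\Phi$ has a positive maximum over pairs of unit vectors. At a maximizer, Lemma~\ref{lem:key}(ii) gives $1+(2k-1)\delta\theta\le e^\theta$ for all $\theta>0$. Hence $(2k-1)\delta\le1$, and part~(i) finishes the proof.
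\end{proof}

\subsection{Algorithmic consequence}

\begin{corollary}[Yes/No guarantee]\label{cor:decision}
The relaxation decides $(1,1-\epsilon)$-BSS whenever $2k-1\ge\sqrt{r/\epsilon}$. For $m=n$ and $1\le\kappa\le n/2$, it separates $\hsep=1$ from $\hsep\le\kappa/n$ whenever $2k-1\ge\sqrt{2\kappa}$.
\end{corollary}

\begin{proof}
Completeness was noted above. If the algorithm accepts, then~\eqref{eq:reduction} and~\eqref{eq:value} give $\hsep(Q)>1-\epsilon$ in the first case and $\hsep(Q)\ge2\kappa/(2\kappa+n-1)>\kappa/n$ in the second.
\end{proof}

This proves Theorem~\ref{thm:intro-bss}. The two other formulations in~\cite{JWX26a} also follow.

\begin{remark}[The symmetric problem]
Suppose $\wtE$ is a degree-$4k$ pseudo-expectation in $x$ alone that satisfies $\norm x_2^2=1$ and $xx^\top\in W$. Apply Theorem~\ref{thm:main} with $y=x$ to the subspace of symmetric matrices in $W$. Then $M$ is symmetric, so it has a top singular pair $(a,\pm a)$, and~\eqref{eq:value} holds for $aa^\top$.
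\end{remark}

\begin{remark}[Local maximizers]
Theorem~3.6 of~\cite{JWX26a} concerns any unit pair with $\Phi(u,v)>0$ at which $\Phi$ has zero first derivative and nonpositive second derivative along each curve $(u+\tau h)/\sqrt{1+\tau^2}$, for unit $h\perp u$, and likewise in $v$. It asserts that
\[
 \norm{\Pi_W(uv^\top)}_\F^2\ge1-\frac{\sqrt{(m-1)(n-1)}}{(2k-1)^2}.
\]
At such a pair the left side of~\eqref{eq:binomial} is at most $1+o(\theta)$ as $\theta\to0$, so again $\delta\le1/(2k-1)$. By~\eqref{eq:shift}, the vanishing first derivatives say that $\whE x=u$ and $\whE y=v$. Thus $M=uv^\top+C$ with $u^\top C=0$, $Cv=0$ and $\norm C_\op\le1$, which makes $(u,v)$ a top singular pair of $M$. The assertion follows from Lemma~\ref{lem:key}(i) and $r\le\sqrt{(m-1)(n-1)}$.
\end{remark}

\subsection{Algorithmic rounding}

To round efficiently, we repeat the step of Lemma~\ref{lem:key}(ii) with a fixed $\theta$.

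\begin{theorem}\label{thm:rounding}
Given a degree-$4k$ pseudo-expectation satisfying~\eqref{eq:sdp}, a deterministic algorithm finds unit vectors $a,b$ with
\[
 \norm{\Pi_W(ab^\top)}_\F^2\ge\Bigl(1+\frac{2r}{(2k-1)^2}\Bigr)^{-1}
\]
in time polynomial in the size of the moment table. The bound exceeds $1-\epsilon$ if $2k-1\ge\sqrt{2r/\epsilon}$.
\end{theorem}

\begin{proof}
Choose $i,j$ with $\wtE(x_iy_j)^2\ge1/(mn)$ and start from $(u,v)=(e_i,e_j)$. By Fact~\ref{fact:moments}, $\Phi(u,v)\ge(mn)^{-k}$. While $(2k-1)\delta>4/3$, replace $(u,v)$ by the pair constructed in Lemma~\ref{lem:key}(ii) with $\theta=1/4$. Each step multiplies $\Phi$ by at least $\frac43e^{-1/4}>1.03$.

On unit vectors $\Phi\le1$, since $\norm x_2^2\norm y_2^2$ is $(st)^2$ plus a sum of squares, and so its $k$-th power is $(st)^{2k}$ plus a sum of squares. Hence there are $O(k\log(mn))$ steps. Each takes $O(mn)$ evaluations of $\wtE$ and one singular pair. At the end $\delta^2\le2/(2k-1)^2$, and we output a top singular pair of $M$. Lemma~\ref{lem:key}(i) gives the bound.
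\end{proof}

\section{An SoS relaxation for matrix \texorpdfstring{$p\to q$}{p-to-q} norms}\label{sec:norm}

\subsection{Problem formulation and relaxation}

Let $p,q,\lambda$ be as in Theorem~\ref{thm:intro-norm}, let $p^*=p/(p-1)$, and let $A\ne0$ have rows $a_1,\dots,a_N$. Implied constants in this section depend only on $p$ and $q$. We use the classical bound on the modulus of smoothness of $\ell_{p^*}$~\cite{Lin63}: if $\norm w_{p^*}=1$, then for all $h$,
\begin{equation}\label{eq:smooth}
 \norm{w+h}_{p^*}+\norm{w-h}_{p^*}\le2+O\bigl(\norm h_{p^*}^{\lambda/(\lambda-1)}\bigr).
\end{equation}

For $2k\ge q$ and a threshold $\tau>0$, the relaxation asks for $\wtE$ satisfying $\norm{Ax}_q^q\ge\tau$ and a norm constraint. If $p=2$, the constraint is $\norm x_2^2=1$ and the degree is $2k$. Otherwise write $p=\alpha/\beta$ with positive integers $\alpha,\beta$, add variables $z_i$, and impose $z_i^{2\beta}\pm x_i\ge0$ and $\sum_iz_i^{2\alpha}\le1$ in degree $2k+2\alpha$. Every $\tau\le\norm A_{p\to q}^q$ is feasible.

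We need one consequence of the norm constraint. If $\norm w_{p^*}=1$ and $s=\ip wx$, then
\begin{equation}\label{eq:monotone}
 1\ge\wtE s^2\ge\wtE s^4\ge\dots\ge\wtE s^{2k}.
\end{equation}
For $p=2$ this holds because $\norm x_2^2-s^2$ is a sum of squares. In general we adapt the proof of~\cite[Lemma~5.1]{JWX26a} and write
\[
 1\pm s=\frac{1-\sum_iz_i^{2\alpha}}p
 +\sum_i\Bigl(\frac{z_i^{2\alpha}}p+\frac{|w_i|^{p^*}}{p^*}-|w_i|z_i^{2\beta}\Bigr)
 +\sum_i\bigl(|w_i|z_i^{2\beta}\pm w_ix_i\bigr).
\]
The middle summands are univariate and nonnegative by Young's inequality, so they are sums of squares. Thus $\wtE[g^2(1\pm s)]\ge0$ whenever $\deg g\le k$. Now~\eqref{eq:monotone} follows on multiplying the identity $2(1-s^2)=(1+s)^2(1-s)+(1-s)^2(1+s)$ by $s^{2j}$ for $j<k$.

\subsection{Rounding to the mean}

Theorem~\ref{thm:intro-norm} follows from the next statement by binary search over $\tau$.

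\begin{theorem}
Let $\gamma=N^{1/q}k^{-1/\lambda}$. From $A$ and a feasible $\wtE$ one can compute in polynomial time a vector $v$ with $\norm v_p=1$ and
$\tau\le\bigl(1+O(\gamma^2+\gamma^q)\bigr)\norm{Av}_q^q$.
\end{theorem}

\begin{proof}
Let $R=\max_i\norm{a_i}_{p^*}$. The $\ell_p$-unit vector $v_0$ dual to a longest row has $\norm{Av_0}_q\ge R$, so we may assume $\tau>R^q$. Put $\Phi(w)=\wtE\ip wx^{2k}$. Some normalized row $w$ has $\wtE\ip wx^q\ge1/N$, and hence $\Phi(w)\ge N^{-2k/q}$ by Fact~\ref{fact:moments}. We start from this $w$.

\emph{The search.} For the current $w$, let $s=\ip wx$, $\whE g=\wtE[s^{2k}g(x/s)]/\Phi(w)$ and $\mu=\whE x$. As in~\eqref{eq:dehom}, $\whE$ is a pseudo-expectation of degree $2k$ satisfying $\ip wx=1$. In particular $\mu\ne0$. Choose $u$ and $c$ with $\norm u_p=\ip wu=1$, $\norm c_{p^*}=1$ and $\ip c\mu=\norm\mu_p$. Set
\[
 b_i=a_i-\ip{a_i}u\,w,\qquad h_i=\frac{k^{1/\lambda-1}}{2R}\,b_i .
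\]
If $\Phi$ exceeds $2\Phi(w)$ at $c$ or at some $(w\pm h_i)/\norm{w\pm h_i}_{p^*}$, move there and repeat. By~\eqref{eq:monotone} we have $\Phi\le1$ throughout, so the search stops after $O(k\log N)$ moves.

\emph{The final point.} Fact~\ref{fact:moments} gives $\norm\mu_p^{2k}\le\whE\ip cx^{2k}=\Phi(c)/\Phi(w)\le2$. Next, $\norm{b_i}_{p^*}\le2R$ and $\norm{w\pm h_i}_{p^*}\ge\ip{w\pm h_i}u=1$, so~\eqref{eq:smooth} gives $\norm{w\pm h_i}_{p^*}\le1+O(1/k)$. By the binomial theorem,
\[
 \binom{2k}q\,\whE\ip{h_i}x^q\le\frac{\Phi(w+h_i)+\Phi(w-h_i)}{2\Phi(w)}=O(1).
\]
Since $\binom{2k}q\ge(2k/q)^q$, Fact~\ref{fact:moments} yields $|\whE\ip{b_i}x^j|=O(R^jk^{-j/\lambda})$ for $1\le j\le q$. The same bounds, with other constants, hold for the centered form $\ip{b_i}{x-\mu}$. This form equals $\ip{a_i}{x-\mu}$ modulo $\ip wx=1$.

Expand each $\ip{a_i}x^q$ around $\mu$. The linear term has mean zero, and H\"older's inequality gives $\sum_i|\ip{a_i}\mu|^{q-j}\le N^{j/q}\norm{A\mu}_q^{q-j}$. With~\eqref{eq:monotone} and the threshold constraint, we get
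\[
 \tau\le\tau\,\frac{\wtE s^{2k-q}}{\wtE s^{2k}}\le\whE\norm{Ax}_q^q
 \le\norm{A\mu}_q^q+\sum_{j=2}^qO\bigl(\norm{A\mu}_q^{q-j}R^j\gamma^j\bigr).
\]
Finally, $\norm\mu_p^q\le2^{q/(2k)}=1+O(\gamma^2)$ because $\gamma^2\ge1/k$. Take $v$ to be the better of $\mu/\norm\mu_p$ and $v_0$.
\end{proof}

\section{SoS approximation for degree-\texorpdfstring{$d$}{d} polynomials}\label{sec:poly}

Write $\norm f_{\Sph}$ for the maximum of $|f|$ on $\Sph^{n-1}$. The relaxation maximizes $|\wtE f|$ subject to $\norm x_2^2=1$, so its value is at least $\norm f_{\Sph}$. On the sphere, the even and odd parts of $f$ agree with forms whose degrees are $d$ and $d-1$ in some order, and each part has norm at most $\norm f_{\Sph}$. Theorem~\ref{thm:intro-poly} therefore follows from the bound below.

The proof applies a polynomial kernel, in the manner of~\cite{Rez95,FF21}, to the quadratic folds used in~\cite{BGGLT17,JWX26a}. Related reweighings for cubic polynomials appear in~\cite{HKPT24}.

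\begin{theorem}
Let $f$ be a form of degree $d\ge2$, and let $k\ge2$. If $\wtE$ has degree $(d-2)(2k-2)+2$ and satisfies $\norm x_2^2=1$, then
\[
 |\wtE f|\le\Bigl(\frac{n+2k-4}{2k-3}\Bigr)^{d/2-1}\norm f_{\Sph}.
\]
\end{theorem}

\begin{proof}
For $u$ uniform on the sphere, the standard moment formula reads $\E_u\ip ux^{2j}=c_j\norm x_2^{2j}$, where $c_0=1$ and $c_{j+1}/c_j=(2j+1)/(n+2j)$. Taking gradients gives $\E_u\ip ux^{2j-1}u=c_j\norm x_2^{2j-2}x$. Define the number $\rho$ and the square $K$ by
\[
 \rho=\sqrt{\frac{c_{k-1}}{c_{k-2}}}=\sqrt{\frac{2k-3}{n+2k-4}},\qquad
 K(u,x)=\frac{\ip ux^{2k-4}(\rho+\ip ux)^2}{2c_{k-1}}.
\]
Modulo $\norm x_2^2=1$, these formulas give $\E_uK(u,x)=1$ and $\E_uK(u,x)u=\rho x$.

Let $T$ be the symmetric $d$-linear form of $f$. Banach's theorem~\cite{Ban38} states that $|T(u_1,\dots,u_d)|\le\norm f_{\Sph}$ for all unit vectors $u_j$. Hence
\[
 \Bigl(\norm f_{\Sph}\norm x_2^2\pm T(u_1,\dots,u_{d-2},x,x)\Bigr)\prod_{j=1}^{d-2}K(u_j,x)
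\]
is a sum of squares in $x$. Averaging over independent $u_1,\dots,u_{d-2}$ and applying $\wtE$ gives $\norm f_{\Sph}\pm\rho^{d-2}\,\wtE f\ge0$.
\end{proof}

\end{document}
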